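# Product form at the optimal rate for all $\mathcal P$-matrix reflected Brownian motions, and for priority networks with two moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a semimartingale reflecting Brownian motion (SRBM) whose traffic slacknesses satisfy $\delta_{k+1}\le\varepsilon\delta_k$. For every $\mathcal P$-matrix of reflection and all small $\varepsilon$, we prove that it is positive recurrent and that its stationary law is within $O(\varepsilon)$ of an explicit product of exponentials, in exponentially weighted total variation. The rate is optimal, and the $\mathcal P$-property is necessary for the limit to hold in every ordering of the coordinates. This solves the open problem of Guang, Chen, Dai and Glynn. For generalized Jackson networks, and for priority networks with state space collapse, we prove both the multi-scale product form and the conventional interchange of limits, with convergence of means, assuming only finite variances. All the results rest on a deterministic bound that dominates each coordinate by a single-server queue.

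## 1. Introduction

### 1.1 Setting and previous results

Write $|\cdot|$ for the maximum norm and $R^j$ for the $j$th column of a $d\times d$ matrix $R$. Let $R$ be completely-$\mathcal S$, and let $B$ be a driftless Brownian motion with positive definite covariance $\Gamma$. The SRBM with slackness vector $\delta>0$ is
$$Z(t)=Z(0)+B(t)+R\,(Y(t)-\delta t)\in\mathbb R_+^d ,$$
where $Y_i$ is continuous, starts at $0$, is nondecreasing, and increases only when $Z_i=0$. It exists, is unique in law and is strong Markov [TW]. Put
$$\varepsilon=\varepsilon(\delta)=\max_{k<d}\delta_{k+1}/\delta_k\quad(\varepsilon=0\text{ if }d=1),\qquad \|z\|_\delta=\max_k\delta_k|z_k| .$$

A $\mathcal P$-matrix is a matrix whose principal minors are all positive. Such a matrix is completely-$\mathcal S$, and its Schur complements are $\mathcal P$-matrices. For a $\mathcal P$-matrix, let $u_k$ be the vector supported on $\{1,\dots,k\}$ with $k$th entry $1$ and $u_k\cdot R^j=0$ for $j<k$. Set
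$$s_k=u_k\cdot R^k=\frac{\det R_{[k]}}{\det R_{[k-1]}},\qquad m_k=\frac{u_k^\top\Gamma u_k}{2s_k}, \tag{1.1}$$
where $R_{[k]}$ is the leading $k\times k$ block. Let $\Pi_\delta$ be the product of the exponential laws with means $m_k/\delta_k$.

The best previous results are the following.

* **SRBM.** For $\delta_k=r^k$, Guang, Chen, Dai and Glynn [GCDG] proved weak convergence of the scaled stationary law to this product as $r\to0$. They *assumed* positive recurrence and a uniform moment bound. These were verified for $\mathcal M$-matrices, for $d=2$ and for lower triangular matrices, and general $\mathcal P$-matrices were left open. They observed a linear rate numerically, without proof. For $d\ge3$, the $\mathcal P$-property and $\delta>0$ do not in general imply positive recurrence [BDH].
* **Networks in multi-scale heavy traffic.** For $J$ stations, the product form was proved by Dai, Glynn and Xu [DGX] for generalized Jackson networks, and by Dai and Huo [DH] for priority networks with a $\mathcal P$-matrix. Both require moments of order greater than $J+1$, and $1-\rho_j$ of order $r^j$. Weakening these two requirements is posed as open in [DGX]. In addition, [DH] assumes stability and a moment bound for the high-priority queues.
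* **Networks in conventional heavy traffic.** Second moments suffice for generalized Jackson networks [BL]. For multiclass networks, Gurvich [Gu] and Ye and Yao [YY] treat a wider range of disciplines than we do, under higher moments. Braverman, Dai and Miyazawa [BDM] treat priority networks under moments of order greater than two, assuming stability, moment state space collapse and a "tight matrix" condition.

### 1.2 New results for SRBM

For a signed measure $\sigma$, write $\|\sigma\|_F=\int F\,d|\sigma|$ and $\|\sigma\|=\|\sigma\|_1$. Let $P_t$ be the transition kernel of the SRBM.

**Theorem 1.** *Let $R$ be any $\mathcal P$-matrix. There are $\varepsilon_0,\theta,c,C>0$, depending only on $(R,\Gamma)$, such that the following hold whenever $\varepsilon(\delta)\le\varepsilon_0$.*

*(a) The SRBM is positive recurrent, and its unique stationary law $\pi$ satisfies $\int e^{\theta\|z\|_\delta}\,d\pi\le C$.*

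*(b)*
$$\int e^{\theta\|z\|_\delta}\,|\pi-\Pi_\delta|(dz)\le C\,\varepsilon(\delta).$$

*(c) $\|P_t(z,\cdot)-\pi\|\le C\exp(\theta\|z\|_\delta-c\,\delta_d^2t)$.*

*The rate in (b) is optimal. If $R=I$ and $\Gamma_{k,k+1}\ne0$ for all $k<d$, then $\|\pi-\Pi_\delta\|\ge c\,\varepsilon(\delta)$.*

Thus every probability and every mixed moment of $(\delta_kZ_k)_k$ is given by the product form with error $O(\varepsilon)$. This proves the linear rate observed in [GCDG]. Their moment condition, including its boundary part, is verified in §3.1.

**Theorem 2.** *Let $R$ be invertible and completely-$\mathcal S$. Then $R$ is a $\mathcal P$-matrix if and only if, for every ordering of the coordinates, the SRBMs with $\delta_k=r^k$ have stationary laws for small $r$ under which $(\delta_kZ_k)_k$ is tight as $r\to0$.*

### 1.3 New results for networks

We use the model of [BDM, DH]. There are $J$ single-server stations and $K$ classes, served under preemptive-resume static priorities and first-come first-served within each class. Class $k$ has external arrival rate $\alpha_k\ge0$ and service rate $\mu_k>0$. The routing matrix $P$ is transient, and $\lambda=(I-P^\top)^{-1}\alpha>0$.

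Interarrival times, service times and routing decisions form independent i.i.d. sequences. The times are strictly positive. Normalized to mean one, they have **finite variances** $c_{a,k}^2$ and $c_{s,k}^2$. The Markov state consists of the queue lengths $Z$ and the residual times. For an empty class, the residual service time is the service time of its next job.

Label the lowest class at station $j$ by $j$. Put $\mathcal L=\{1,\dots,J\}$, and let $\mathcal H$ be the set of remaining classes. Let $k+$ be the class immediately above $k$ at its station, if there is one, and put $\Theta_{kl}=1\{l=k+\}$. Define
$$\delta_k=1-\sum_{l\succeq k}\lambda_l/\mu_l,\qquad A=(I-P^\top)\operatorname{diag}(\mu)(I-\Theta),$$
where $l\succeq k$ means that $l$ is at the station of $k$ and has at least its priority. Thus $\delta_j=1-\rho_j$ for $j\in\mathcal L$.

Consider a sequence of networks in which only the rates vary. Assume $\mu^{(n)}\to\mu>0$, $\alpha^{(n)}\to\alpha$ with the same support, and $0<\delta^{(n)}_j\to0$ for $j\in\mathcal L$. At the limiting rates, assume that $A_{\mathcal{HH}}$ is invertible, and set
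$$R=A_{\mathcal{LL}}-A_{\mathcal{LH}}A_{\mathcal{HH}}^{-1}A_{\mathcal{HL}},\qquad \Lambda=(I,\,-A_{\mathcal{LH}}A_{\mathcal{HH}}^{-1}),\qquad \Gamma=\Lambda\Sigma\Lambda^\top,$$
$$\Sigma=\sum_k\alpha_kc_{a,k}^2e_ke_k^\top+\sum_k\lambda_k\big[\operatorname{diag}(p_k)-p_kp_k^\top+c_{s,k}^2(e_k-p_k)(e_k-p_k)^\top\big].$$
Here $p_k^\top$ is the $k$th row of $P$. Our $R$ is the matrix of [DH] times a positive diagonal matrix.

We need state space collapse, in either of two forms.

* **(F)** There is $T$ such that, at the limiting rates, every solution of the priority fluid model on $[0,T]$ with $|z_{\mathcal H}(0)|\le1$ has $z_{\mathcal H}(T)=0$.
* **(U)** The networks have stationary laws under which $|Z^{(n)}_{\mathcal H}|^2$ is uniformly integrable.

The fluid model is recalled in §4.1. Condition (F) involves only first-order data; see [CY, CDZ] for conditions of this kind.

**Theorem 3.** *Assume (F) or (U). Let $Z^{(n)}$ have any stationary law under (F), and the given one under (U).*

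*(a) (Multi-scale.) Suppose $R$ is a $\mathcal P$-matrix and $\delta^{(n)}_{j+1}/\delta^{(n)}_j\to0$ for $j<J$. Then $(\delta_j^{(n)}Z_j^{(n)})_{j\le J}$ converges in law to independent exponentials with the means $m_j$ of (1.1). If $m_j=0$, the $j$th limit is zero.*

*(b) (Conventional.) Suppose $\delta^{(n)}_{\mathcal L}/r_n\to b>0$, $R$ is completely-$\mathcal S$ and $\Gamma$ is positive definite. Suppose there is $T$ such that every fluid solution of $\mathrm{SP}(R,b)$ (defined in §2) on $[0,T]$ with $|z(0)|\le1$ has $z(T)=0$. Then $r_nZ^{(n)}_{\mathcal L}$ converges in law to the stationary law of the SRBM with data $(R,\Gamma,b)$.*

*In both cases the means converge. In both cases, under (F), the fluid model of the $n$th network is stable for large $n$, and $\limsup_nE|Z^{(n)}_{\mathcal H}|<\infty$.*

Fluid stability gives positive Harris recurrence when the interarrival times are unbounded and spread out [D, Theorem 4.2]. The moment assumption cannot be weakened, since an $M/G/1$ queue with infinite service variance has infinite mean length.

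For generalized Jackson networks, $\mathcal H$ is empty and $R$ is an $\mathcal M$-matrix. So (a) applies with no further hypothesis and answers both questions of [DGX]. For $J\ge2$, the hypotheses of [DH] imply (U), so (a) also contains their limit theorem. We check (F) for first-buffer-first-served reentrant lines in §4.1.

We prove no rate of convergence for networks. The constants in Theorem 1 come from a compactness argument and are not explicit.

## 2. A pathwise bound

A *solution of* $\mathrm{SP}(R,\delta)$ on a time interval is a triple $(z,x,y)$ in which $z\ge0$ and $x$ are càdlàg, $y$ is continuous and nondecreasing, $\int z_i\,dy_i=0$ for each $i$, and all increments satisfy
$$\Delta z=\Delta x+R(\Delta y-\delta\,\Delta t).$$
It is a *fluid solution* if $x$ is constant. It is *tempered* if the interval is unbounded below and $z(s)=o(|s|)$ as $s\to-\infty$. We never assume that $x$ determines $z$. Define the Loynes functional
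$$M_a(t)=M_a[x](t)=\sup_{s\le t}\big(|x(t)-x(s)|-a(t-s)\big).$$

**Theorem 4.** *Let $R$ be a $\mathcal P$-matrix. There are $\varepsilon_0,c_0,C_0>0$ such that, if $\varepsilon(\delta)\le\varepsilon_0$, every tempered solution of $\mathrm{SP}(R,\delta)$ satisfies*
$$\max_{j\le k}z_j(t)\le C_0\,M_{c_0\delta_k}(t)\qquad\text{for all }k,t.$$
*The same constants work for all matrices in a neighbourhood of $R$.*

We use the oscillation inequality ([BE]; [W, Theorem 5.1]). If $R$ is completely-$\mathcal S$, then
$$\operatorname{Osc}(y,[s,t])+\operatorname{Osc}(z,[s,t])\le C\big(\operatorname{Osc}(x,[s,t])+|\delta|(t-s)\big). \tag{2.1}$$
The constant is locally uniform in $R$: for $\tilde R$ near $R$, count $(\tilde R-R)(y-\delta t)$ as part of $x$ and absorb the resulting small multiple of $\operatorname{Osc}(y)$.

The triangle inequality gives, for $s\le t$,
$$\max\{\operatorname{Osc}(x,[s,t]),\,M_a(s)\}\le 2M_a(t)+2a(t-s). \tag{2.2}$$

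The first lemma turns fluid stability of *some* coordinates into a bound on those coordinates, whatever the others do. That fluid stability controls perturbed deterministic inputs is an idea familiar from adversarial queueing [Ga].

**Lemma 2.1.** *Let $R$ be completely-$\mathcal S$, $b\in\mathbb R^d$ and $I\subset\{1,\dots,d\}$. Suppose every fluid solution of $\mathrm{SP}(R,b)$ on $[0,T_0]$ with $|z_I(0)|\le1$ has $z_I(T_0)=0$. Then there are $c,C>0$ such that, if $\|\tilde R-R\|\le c$, $\kappa>0$ and $|\delta-\kappa b|\le c\kappa$, every tempered solution of $\mathrm{SP}(\tilde R,\delta)$ satisfies*
$$|z_I(t)|\le C M_{c\kappa}(t).$$

*Proof.* Rescale time so that $\kappa=1$, and put $T=2T_0$. We claim that there is $\eta>0$ such that, whenever $\|\tilde R-R\|\le\eta$, $|\delta-b|\le\eta$ and $\ell>0$,
$$|z_I(v-T\ell)|\le2\ell\ \text{ and }\ \operatorname{Osc}(x,[v-T\ell,v])\le\eta\ell\quad\Longrightarrow\quad |z_I(v)|\le\ell. \tag{2.3}$$
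By scaling space and time together, we may take $\ell=1$ and $v=T$. If the claim fails, there are solutions $(z^n,x^n,y^n)$ on $[0,T]$, with data tending to $(R,b)$, such that $\operatorname{Osc}(x^n)\to0$, $|z_I^n(0)|\le2$ and $|z^n_I(T)|>1$. Normalize $x^n(0)=y^n(0)=0$.

By (2.1), $\operatorname{Osc}(z^n)\le L$ for some $L$. If a coordinate starts above $L+2$, translate it to start at $L+2$. It stays positive, so we still have a solution, and $z_I^n$ is unchanged. By (2.1) on subintervals and the Arzelà–Ascoli argument, a subsequence converges uniformly to a Lipschitz triple. Complementarity passes to the limit, because $z_i(t)>0$ forces $y_i^n$ to be constant near $t$ for large $n$. The limit is a fluid solution with $|z_I(0)|\le2$ and $z_I(2T_0)\ne0$. This contradicts the hypothesis and proves (2.3).

Now let $a=\eta/(8T)$, take any $\ell>4M_a(t)/\eta$, and put $t_n=t-T(2^n-1)\ell$. By (2.2),
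$$\operatorname{Osc}(x,[t_{n+1},t_n])\le2M_a(t)+2aT2^{n+1}\ell\le\eta2^n\ell .$$
Temperedness gives $|z_I(t_n)|\le2^n\ell$ for large $n$. By (2.3), this inequality passes from $n+1$ to $n$. Hence $|z_I(t)|\le\ell$. ∎

**Lemma 2.2 (elimination).** *If $R_{II}$ is invertible, then $(z_{I^c},\hat x,y_{I^c})$ solves $\mathrm{SP}(\hat R,\delta_{I^c})$, where*
$$\hat R=R_{I^cI^c}-R_{I^cI}R_{II}^{-1}R_{II^c},\qquad \hat x=x_{I^c}+R_{I^cI}R_{II}^{-1}(z_I-x_I).$$
*If also $|z_I|\le CM_{a_0}[x]$ at all times, then there is $C'$, depending only on $C$ and locally uniformly on $R$, such that for all $a\le a_0$*
$$\max\{M_{C'a}[z_I],\,M_{C'a}[\hat x]\}\le C'M_a[x].$$

*Proof.* For the first claim, solve the rows in $I$ for $\Delta y_I-\delta_I\Delta t$ and substitute. For the second, $M_{a_0}\le M_a$, so (2.2) bounds both $|z_I(t)-z_I(s)|$ and $|\hat x(t)-\hat x(s)|$ by $C'(M_a(t)+a(t-s))$. ∎

*Proof of Theorem 4.* Consider a fluid solution of $\mathrm{SP}(R,e_1)$. It is Lipschitz by (2.1). Let $t$ be a point of differentiability with $z_1(t)>0$, and put $S=\{i:z_i(t)=0\}$. Then $\dot z_S=0$, and $\dot y$ is supported on $S$. Since $\dot z=R(\dot y-e_1)$, we get $\dot y_S=R_{SS}^{-1}R_{S1}$ and
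$$\dot z_1=-R_{11}+R_{1S}R_{SS}^{-1}R_{S1}=-\frac{\det R_{S\cup1,S\cup1}}{\det R_{SS}} .$$
There are finitely many sets $S$, so $z_1$ decreases at a rate bounded away from zero whenever it is positive. Lemma 2.1 therefore applies with $I=\{1\}$, $b=e_1$ and $\kappa=\delta_1$. Since $|\delta-\delta_1e_1|\le\varepsilon\delta_1$, it gives $z_1\le CM_{c\delta_1}$ for small $\varepsilon$.

Eliminate the first coordinate by Lemma 2.2. The Schur complement is a $\mathcal P$-matrix, so induction on $d$ gives $z_k\le CM_{c'\delta_k}[\hat x]$ for $k\ge2$. Lemma 2.2 bounds this by $C_0M_{c_0\delta_k}[x]$. Finally, $M_{c_0\delta_j}\le M_{c_0\delta_k}$ for $j\le k$. Every step is locally uniform in $R$. ∎

Theorem 4 yields Lyapunov functions, by an analogue of Willems' "required supply" [Wi].

**Lemma 2.3.** *For small $\varepsilon$ there are Lipschitz functions $V_1,\dots,V_d$ on $\mathbb R_+^d$ with*
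$$C_0^{-1}\max_{j\le k}z_j\le V_k(z)\le\max_{j\le k}z_j$$
*such that, with $a=c_0\delta_k$, every solution on $[0,t]$ satisfies*
$$V_k(z(t))\le\max\Big\{V_k(z(0))+|x(t)-x(0)|-at,\ \sup_{0\le s\le t}\big(|x(t)-x(s)|-a(t-s)\big)\Big\}.$$

*Proof.* Let $V_k(z)$ be the infimum of $M_a(0)$ over tempered solutions on $(-\infty,0]$ that end at $z$. The lower bound is Theorem 4.

For the upper bound, take for $s<0$
$$z(s)=(0,\dots,0,z_{k+1},\dots,z_d),\qquad y_j(s)=\delta_js\,1\{j\le k\},\qquad x(s)=s\sum_{j>k}\delta_jR^j ,$$
and let $x$ jump by $(z_1,\dots,z_k,0,\dots,0)$ at time $0$. The slope of $x$ is at most $a$ for small $\varepsilon$, so $M_a(0)\le\max_{j\le k}z_j$.

Changing the jump at time $0$ shows that $V_k$ is 1-Lipschitz. The last inequality follows by concatenating solutions and splitting the supremum in $M_a(t)$ at time $0$. ∎

## 3. Proofs of Theorems 1 and 2

By Brownian scaling, we may multiply $\delta$ by any positive constant. Throughout §§3.1–3.4, $R$ is a $\mathcal P$-matrix, $\varepsilon$ is small, and constants do not depend on $\delta$.

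### 3.1 Stability and moments

By Lemma 2.3 with $k=d$, every fluid solution reaches $0$ and stays there. Dupuis and Williams [DW] proved that if all fluid solutions are attracted to the origin, then the SRBM is positive recurrent with a unique stationary law $\pi$.

Put $\theta_0=c_0/\max_i\Gamma_{ii}$ and
$$\Xi_k(t)=\delta_k\sup_{0\le s\le t}\big(|B(t)-B(s)|-c_0\delta_k(t-s)\big).$$
Time reversal and the law of the maximum of a Brownian motion with drift give $\mathbb P(\Xi_k(t)>h)\le2d\,e^{-2\theta_0h}$. By Lemma 2.3,
$$\delta_kV_k(Z(t))\le\max\big\{\delta_kV_k(Z(0))+\delta_k|B(t)|-c_0\delta_k^2t,\ \Xi_k(t)\big\}\le\delta_kV_k(Z(0))+\Xi_k(t). \tag{3.1}$$
For $0<\theta\le\theta_0$, let $G=\sum_k\exp(\theta\delta_kV_k)$. Then $e^{\theta\|z\|_\delta/C_0}\le G(z)\le d\,e^{\theta\|z\|_\delta}$, and (3.1) gives a constant $K$ with
$$P_tG\le 2d\,e^{-\theta c_0\delta_d^2t/2}\,G+K. \tag{3.2}$$
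Use this in the identity $\pi(G\wedge n)=\pi P_t(G\wedge n)$, and let $t\to\infty$ and then $n\to\infty$. We get $\pi G\le K$, which proves Theorem 1(a).

By (2.1), $Y(1)$ and $Z(1)-Z(0)$ are integrable. Under any stationary law the latter has mean zero, so
$$E_\pi Y(1)=\delta. \tag{3.3}$$
Hence $\nu_i=\delta_i^{-1}E_\pi\int_0^11\{Z(t)\in\cdot\}\,dY_i(t)$ is a probability measure.

Suppose $\delta_k=r^k$. Then (2.1) bounds $Y_i(1)$ and $\operatorname{Osc}(Z,[0,1])$ by $C(1+\operatorname{Osc}(B,[0,1]))$. With (a), this gives $\int e^{\theta\|z\|_\delta}d\nu_i\le C/\delta_i$ for small $\theta$. Integrating the resulting tail bound yields
$$E_\pi\int_0^1(r^kZ_k)^p\,dY_i=O\big(r^i\log^p(1/r)\big)=o(r^{i-1})\qquad\text{for every }p\ge1.$$
Together with (a), this proves Condition 1 of [GCDG] for every $\mathcal P$-matrix.

### 3.2 Removing the slowest boundary

Primes denote restriction to the first $d-1$ coordinates. Write $u=u_d=(u',1)$, $s=s_d$ and $W=u\cdot Z$. Then
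$$W(t)=W(0)+u\cdot B(t)+s\,(Y_d(t)-\delta_dt). \tag{3.4}$$
In particular, $Z_d$ is the one-dimensional Skorokhod reflection of
$$Z_d(0)+u\cdot B(t)-s\delta_dt-u'\cdot(Z'(t)-Z'(0)). \tag{3.5}$$

Define $\bar\delta\in\mathbb R^{d-1}$ by $R'\bar\delta=(R\delta)'$. Then $|\bar\delta_k-\delta_k|\le C\delta_d$, so $\bar\delta_k/\delta_k=1+O(\varepsilon)$ and $\varepsilon(\bar\delta)\le2\varepsilon$. Let $\bar P_t,\bar\pi,\bar G$ be the objects of §3.1 for the SRBM with data $(R',\Gamma',\bar\delta)$. Its constants $m_1,\dots,m_{d-1}$ are those of (1.1).

The *free process* $(Z',W)$ lives on $\mathbb R_+^{d-1}\times\mathbb R$. Its first component is this $(d-1)$-dimensional SRBM, and its second is given by (3.4) with $Y_d=0$. To construct it, write $u\cdot B=v\cdot B'+\sigma_0B^\perp$ and take the standard Brownian motion $B^\perp$ independent of $(Z',B')$. Here $\sigma_0>0$ because $\Gamma$ is positive definite. Let $Q_t$ be the kernel of the free process.

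In the coordinates $(z',w)$, the free process and the SRBM have the same law until $w-u'\cdot z'$ first hits zero. Indeed, continuing the free process after that time as an SRBM produces an SRBM, whose law is unique.

For $t_1,t_2>0$ we have
$$\|Q_{t_1+t_2}((z',w),\cdot)-Q_{t_1+t_2}((\tilde z',\tilde w),\cdot)\|\le\|\bar P_{t_1}(z',\cdot)-\bar P_{t_1}(\tilde z',\cdot)\|+C\,\frac{|w-\tilde w|+\sqrt{t_1}}{\sqrt{t_2}}. \tag{3.6}$$
To see this, couple the first components maximally at time $t_1$. The second components then differ by at most $|w-\tilde w|+C\sqrt{t_1}$ in mean. Where the first components agree, continue with the same $(Z',B')$. What remains is to compare two translates of an independent Gaussian with variance $\sigma_0^2t_2$.

### 3.3 Uniform mixing

**Lemma 3.1.** *For each $\theta\in(0,\theta_0]$ there are $c,C>0$ such that, for all small $\varepsilon$,*
$$\|P_t(z,\cdot)-P_t(\tilde z,\cdot)\|\le Ce^{-c\delta_d^2t}\,(G(z)+G(\tilde z)).$$

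*Proof.* We use induction on $d$. For $d=1$ the argument below applies with $Z'$ absent. Normalize $\delta_d=1$, so that $\delta_{d-1}\ge1/\varepsilon$. By (3.1) with $k=d-1$ and the uniform continuity of $B$,
$$\sup_{t\le1}|Z'(t)|\to0\quad\text{in probability as }\varepsilon\to0, \tag{3.7}$$
uniformly over initial states with $\|z'\|_\delta$ bounded.

Let $D=\{h<w<h+\eta,\ \|z'\|_\delta\le L\}$. We fix a small $\eta$ and a large $h$, both independent of $L$, so that the following hold for every $L$ once $\varepsilon$ is small.

* The kernels $Q_1$ from any two points of $D$ are within $1/2$ of each other. This follows from (3.6) with $t_1=\eta^2$, $t_2=1-\eta^2$ and the induction hypothesis.
* From $D$, the probability that $Z_d$ hits zero by time $1$ is at most $1/8$. This follows from (3.5) and (3.7).

Consequently $\|P_1(z,\cdot)-P_1(\tilde z,\cdot)\|\le1$ for $z,\tilde z\in D$.

On $\{G\le8K\}$, the quantity $\|z\|_\delta$ is bounded. From such a state, (3.5) and (3.7) show that $W(1)$ is close in probability to a one-dimensional reflected Brownian motion at time $1$, started in a fixed compact set. That process lies in the middle third of $(h,h+\eta)$ with probability at least some $3p>0$. By (3.1) we can choose $L$ with $\mathbb P_z(\|Z'(1)\|_\delta>L)\le p$. So $P_1(z,D)\ge p$ for small $\varepsilon$, and therefore
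$$\|P_T(z,\cdot)-P_T(\tilde z,\cdot)\|\le2-p^2\qquad\text{if }T\ge2,\ G(z)+G(\tilde z)\le8K.$$

We finish with Harris' argument in the form of [HM]. Choose $T\ge2$ with $P_TG\le G/2+K$. Put $\beta=p^2/(4K)$ and $S=G(z)+G(\tilde z)$. Then
$$\|P_T(z,\cdot)-P_T(\tilde z,\cdot)\|_{1+\beta G}\le\begin{cases}2-p^2/2+\beta S/2,&S\le8K,\\ 2+3\beta S/4,&S>8K.\end{cases}$$
Both bounds are at most $\gamma(2+\beta S)$ for a fixed $\gamma<1$. Thus $P_T$ contracts signed measures of mass zero in this norm. Iterating proves the lemma. ∎

Integrating $\tilde z$ against $\pi$ gives Theorem 1(c).

### 3.4 The error bound

We prove Theorem 1(b) by induction on $d$. For $d=1$, $\pi=\Pi_\delta$. For $d\ge2$, normalize
$$\delta_{d-1}=1,\qquad \rho:=\delta_d\le\varepsilon .$$
Let $\mu$ be the stationary law of $(Z',W)$. Let $\mathfrak e$ be the exponential density with mean $m_d/\rho$, extended by zero to $\mathbb R$. We use the weight
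$$F(z',w)=\bar G(z')\,e^{\theta\rho|w|},$$
where $\bar G$ has parameter $\theta$. We first fix a small $\theta$, then a large $T$, and finally take $\varepsilon$ small.

**Step 1: the law of $W$.** Let $\zeta$ have the law of $u\cdot z$ under $\nu_d$. Apply Itô's formula to $e^{i\xi W}$, and use (3.3), (3.4) and stationarity. This gives
$$Ee^{i\xi W}=\frac{Ee^{i\xi\zeta}}{1-i\xi m_d/\rho}.$$
So $W$ has the density $g(w)=E\,\mathfrak e(w-\zeta)$, and $g\le C\rho$.

**Step 2: a moment bound near the slowest face.** Put $\theta_1=\theta_0/C_0$. We claim that for every $b>0$,
$$E_\pi\exp\big(\theta_1\|Z'\|_\delta-bW^+\big)\le C_b\,\rho. \tag{3.8}$$
It suffices to take $b$ small and to bound, for $k<d$, the finite numbers
$$a_k=E_\pi\exp\big(\theta_0\delta_kV_k(Z)-bW^+\big).$$
Let $t=T_1/\delta_k^2$ and $\tilde B(v)=\delta_kB(v/\delta_k^2)$. Since $Y_d\ge0$ and $\delta_k\ge1$, (3.4) gives
$$e^{-bW(t)^+}\le e^{-bW(0)^+}\chi,\qquad \chi=\exp\big(b|u\cdot\tilde B(T_1)|+bsT_1\big).$$
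Combine this with (3.1), stationarity, and the independence of $B$ and $Z(0)$:
$$a_k\le a_k\,E\big[\chi e^{\theta_0(|\tilde B(T_1)|-c_0T_1)}\big]+E_\pi\big[e^{-bW^+}\big]\,E\big[\chi e^{\theta_0\Xi_k(t)}\big].$$
By scaling, the two Brownian expectations do not depend on $\delta$, and they are finite. The first is at most $1/2$ if $T_1$ is large and then $b$ is small. Using $g\le C\rho$, we get for every $L>0$
$$a_k\le C\,E_\pi e^{-bW^+}\le C\rho\,(L+1/b)+C\,\mathbb P_\pi(W<-L).$$
Since $W\ge u'\cdot Z'\ge-CV_{d-1}(Z)$, we have $\mathbb P_\pi(W<-L)\le e^{-cL}a_{d-1}$. Taking $k=d-1$ and $L$ large gives $a_{d-1}\le C_b\rho$. The same bound then follows for all $k<d$, which proves (3.8).

**Step 3: $\mu$ is almost invariant for the free process.** We claim that if $\theta$ is small enough, then for every $T\ge1$,
$$\|\mu-\mu Q_T\|_F\le C_T\,\rho,\qquad\text{and}\qquad Ee^{2\theta|\zeta|}\le C. \tag{3.9}$$
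Run either the SRBM or the free process from $\mu$. Let $\mathcal T$ be the event that $W-u'\cdot Z'$ hits zero in $[0,T]$, and put
$$N=T+|Z'(0)|+\sup_{t\le T}|B(t)| .$$
In the following pathwise bounds, $C$ depends on neither $T$ nor $\theta$. By (3.1) for the process in question,
$$\sup_{t\le T}|Z'(t)|\le CN,\qquad \|Z'(T)\|_\delta\le C(\|Z'(0)\|_\delta+\Xi),$$
where $\Xi$ is the maximum of its variables $\Xi_k(T)$.

On $\mathcal T$, evaluating (3.4) at the hitting time gives $|W(0)|\le CN$. For the SRBM, (3.5) gives $Y_d(T)\le CN$. Hence $\sup_{t\le T}|W(t)|\le CN$ on $\mathcal T$, and $1_{\mathcal T}\le e^{\theta(CN-W(0)^+)}$. It follows that
$$F(Z'(T),W(T))\,1_{\mathcal T}\le\exp\big(C\theta\|Z'(0)\|_\delta-\theta W(0)^+\big)\cdot\exp\Big(C\theta\big(T+\Xi+\sup_{t\le T}|B(t)|\big)\Big).$$
The two factors are independent. Take $\theta$ with $C\theta\le\min(\theta_1,\theta_0/2)$. The first factor has mean $O(\rho)$ by (3.8), and the second has mean at most $C_T$ by Cauchy–Schwarz. The two processes have the same law off $\mathcal T$, so the first part of (3.9) follows.

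The same estimates with $T=1$ give the second part:
$$\rho\,Ee^{2\theta|\zeta|}=E_\pi\int_0^1e^{2\theta|W|}dY_d\le E_\pi\big[CNe^{C\theta N};\mathcal T\big]\le C\rho .$$

**Step 4: the product is almost invariant.** For $\theta\le1/(2m_d)$, the distributional derivative of $\mathfrak e$ has norm $O(\rho)$ with weight $e^{\theta\rho|w|}$. Therefore
$$\int e^{\theta\rho|w|}\,|\mathfrak e(w-h)-\mathfrak e(w)|\,dw\le C\rho|h|e^{\theta\rho|h|}. \tag{3.10}$$
By Step 1, (3.9) and (3.10),
$$\|\bar\pi\otimes g-\bar\pi\otimes\mathfrak e\|_F\le C\rho. \tag{3.11}$$
Let $H=u\cdot B(T)-s\rho T$ be the increment of $W$ in the free process. By (3.1) and Cauchy–Schwarz,
$$E_{z'}\big[\bar G(Z'(T))(1+|H|)e^{\theta|H|}\big]\le C_T\,\bar G(z'). \tag{3.12}$$
In particular $Q_TF\le C_TF$.

Start the free process from $\bar\pi\otimes\mathfrak e$. Then $Z'(T)$ has law $\bar\pi$, and $W(0)$ is independent of $(Z'(T),H)$. So (3.10) and (3.12) give $\|(\bar\pi\otimes\mathfrak e)Q_T-\bar\pi\otimes\mathfrak e\|_F\le C_T\rho$. Put $\Delta=\mu-\bar\pi\otimes g$. Combining the last bound with (3.9) and (3.11),
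$$\|\Delta-\Delta Q_T\|_F\le C_T\,\rho. \tag{3.13}$$

**Step 5: contraction.** We show that $\|\Delta Q_T\|_F\le\frac12\|\Delta\|_F$ for suitable $T$ and small $\varepsilon$.

The $w$-marginal of $\Delta$ is zero. Disintegrate over $w$, and on each fibre pair the positive and negative parts. Since $Q_t$ commutes with translations in $w$, and $F(z',w+v)\le e^{\theta\rho|w|}F(z',v)$, it suffices to prove $\|\sigma_T\|_F\le S/2$, where
$$\sigma_t=Q_t((z',0),\cdot)-Q_t((\tilde z',0),\cdot),\qquad S=\bar G(z')+\bar G(\tilde z').$$
By (3.12), $\|\sigma_T\|_F\le\|\sigma_T\|_{\bar G}+C_T\rho S$. Write $T=t_1+t_2+t_3$. Apply (3.2) in dimension $d-1$, and then (3.6) and Lemma 3.1:
$$\|\sigma_T\|_{\bar G}\le Ce^{-ct_3}\|\sigma_{t_1+t_2}\|_{\bar G}+C\|\sigma_{t_1+t_2}\|\le C\big(e^{-ct_3}+e^{-ct_1}+\sqrt{t_1/t_2}\big)S .$$
Choose $t_1$ and $t_3$, and then $t_2$, so that this is at most $S/4$. Then take $\varepsilon$ so small that $C_T\rho\le1/4$.

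**Step 6: conclusion.** For small $\theta$, $\|\Delta\|_F$ is finite by part (a). Step 5 and (3.13) give $\|\Delta\|_F\le C\rho$, and then (3.11) gives
$$\|\mu-\bar\pi\otimes\mathfrak e\|_F\le C\rho .$$
Return to the coordinate $z_d=w-u'\cdot z'$. For a smaller $\theta'>0$ we have $F\ge e^{\theta'\|z\|_\delta}$. The measure $\bar\pi\otimes\mathfrak e$ becomes $\bar\pi(dz')\,\mathfrak e(z_d+u'\cdot z')\,dz_d$. By (3.10) and the exponential moments of $\bar\pi$, this is within $C\rho$ of $\bar\pi(dz')\,\mathfrak e(z_d)\,dz_d$ in the norm with weight $e^{\theta'\|z\|_\delta}$.

By induction, $\bar\pi$ is within $C\varepsilon$ of $\Pi_{\bar\delta}$ in such a norm. Finally, $\Pi_{\bar\delta}$ is within $C\varepsilon$ of $\Pi_{\delta'}$, because corresponding exponential rates differ by factors $1+O(\varepsilon)$. This proves Theorem 1(b). ∎

### 3.5 Optimality of the rate

Let $R=I$. Choose $k$ with $\delta_{k+1}/\delta_k=\varepsilon$, and normalize $\delta_k=1$. Let $\chi$ be smooth, nonincreasing and compactly supported on $[0,\infty)$, with $\chi=1$ near $0$. Put $f(z)=\chi(z_k)\chi(z_{k+1})$ and $\mathcal A=\frac12\sum\Gamma_{ij}\partial_i\partial_j-\delta\cdot\nabla$.

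The boundary terms in Itô's formula vanish, so $\pi(\mathcal Af)=0$. Each factor of $\Pi_\delta$ is stationary for the corresponding one-dimensional reflected motion. Hence only the mixed term survives under $\Pi_\delta$:
$$|\Pi_\delta(\mathcal Af)|=|\Gamma_{k,k+1}|\,\Big|\int\dot\chi(z_k)\,d\Pi_\delta\Big|\,\Big|\int\dot\chi(z_{k+1})\,d\Pi_\delta\Big|\ge c\varepsilon .$$
Since $|\mathcal Af|\le C$, the lower bound follows. This completes the proof of Theorem 1. ∎

### 3.6 Proof of Theorem 2

One direction is Theorem 1. For the other, it suffices to show that tightness in a given ordering makes all leading principal minors positive.

Suppose the first $k-1$ of them are positive, so that $u_k$ and $s_k$ are defined. Along a subsequence, $\delta_ku_k\cdot Z=\delta_kZ_k+o_P(1)$ converges in law to some $W^*\ge0$. Let $\varphi$ and $\psi_j$ be the characteristic functions of $\delta_ku_k\cdot z$ under $\pi$ and $\nu_j$, and put $\sigma^2=u_k^\top\Gamma u_k>0$. The proof of (3.3) used only that $R$ is invertible and completely-$\mathcal S$. So Itô's formula gives, for $\xi\neq0$,
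$$\tfrac12\sigma^2\xi\,\varphi=i\sum_{j\ge k}\frac{\delta_j}{\delta_k}(u_k\cdot R^j)(\psi_j-\varphi)=is_k(\psi_k-\varphi)+O(r).$$

If $s_k=0$, the characteristic function $\varphi^*$ of $W^*$ vanishes for all $\xi\ne0$. This is impossible.

If $s_k<0$, then $\psi_k\to(1-im\xi)\varphi^*$, where $m=\sigma^2/(2s_k)<0$. By Lévy's continuity theorem this limit is a characteristic function. So $W^*$ is distributed as a random variable minus an independent exponential, which contradicts $W^*\ge0$.

Hence $s_k>0$, and the $k$th leading minor is positive. ∎

## 4. Proof of Theorem 3

We usually omit the index $n$, also from $A$, $R$ and $u_j$, which converge to their limiting values. All estimates are uniform in large $n$.

### 4.1 The network as a Skorokhod problem

Let $Y_k(t)$ be the cumulative time during which all classes $l\succeq k$ are empty. Put $Y_{k+}(t)=t$ if $k$ is a top class. The time spent serving class $k$ is $T_k=Y_{k+}-Y_k$. Define $X$ by
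$$\Delta X=\Delta Z-\alpha\,\Delta t+(I-P^\top)\operatorname{diag}(\mu)\,\Delta T .$$
Since
$$\Delta T_k-(\lambda_k/\mu_k)\Delta t=-\big[(I-\Theta)(\Delta Y-\delta\Delta t)\big]_k, \tag{4.1}$$
the triple $(Z,X,Y)$ solves $\mathrm{SP}(A,\delta)$. It also satisfies the *priority constraint* that each $Y_{k+}-Y_k$ is nondecreasing. The priority fluid model consists of the fluid solutions of $\mathrm{SP}(A,\delta)$ that satisfy this constraint.

By Lemma 2.2, $(Z_{\mathcal L},\hat X,Y_{\mathcal L})$ solves $\mathrm{SP}(R,\delta_{\mathcal L})$, where
$$\hat X=\Lambda X+A_{\mathcal{LH}}A_{\mathcal{HH}}^{-1}Z_{\mathcal H}.$$
Theorem 4 in case (a), and Lemma 2.1 in case (b), give for tempered solutions
$$Z_j\le CM_{c\delta_j}[\hat X],\qquad j\in\mathcal L. \tag{4.2}$$
Under (F) we also have
$$|Z_{\mathcal H}|\le CM_c[X]. \tag{4.3}$$
Indeed, the proof of Lemma 2.1 applies with $I=\mathcal H$ and $\kappa=1$. The priority constraint is preserved by the scaling and by limits. It makes $y$ 1-Lipschitz, which replaces (2.1), so $A$ need not be completely-$\mathcal S$.

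Extend a fluid solution of the $n$th network to $s<0$ by $z=0$ and $y=\delta s$, with a jump $z(0)$ of $x$ at time $0$. Then $M_a[x](t)=(|z(0)|-at)^+$ for $t\ge0$. Under (F), the bounds (4.2), (4.3) and Lemma 2.2 give $z(t)=0$ for $t\ge C|z(0)|/\min_j\delta_j$. This is the asserted fluid stability.

*Example.* Take a critically loaded first-buffer-first-served reentrant line with arrival rate $1$. Suppose that from some bounded time on, all classes before $k$ have output rate $1$, and those in $\mathcal H$ are empty. Then class $k$ receives fluid at rate $1$. When nonempty, it is served at a rate greater than $1$ if $k\in\mathcal H$, and equal to $1$ if $k\in\mathcal L$. So it has the same property after a further bounded time, and (F) follows by induction. Here $R$ is a $\mathcal P$-matrix [DYZ], so Theorem 3(a) applies.

### 4.2 The noise in stationarity

Take a stationary version of the network on the whole time axis, and let $\mathcal F_t$ be its past. Cumulative processes are normalized to vanish at time $0$. The number of events in a unit interval is dominated by a constant plus a sum of ordinary renewal counts, so all its moments are bounded.

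By the ergodic theorem applied to the increments, $Z(t)/t$ converges almost surely as $t\to\pm\infty$. By stationarity the limit is $0$. So the paths are tempered. As in (3.3), $EY(t)=\delta t$. The strong law gives $X(t)/t\to0$ as $t\to\infty$. Since $A$ is invertible, (4.1) then gives $T_k(t)/t\to\lambda_k/\mu_k>0$.

A *stream* $q$ is either the external arrivals to a class or the service completions of a class. It has a counting process $N_q$, a clock $T_q$, a speed $\mu_q$ and a long-run rate $\lambda_q$. The last three are $(t,\alpha_k,\alpha_k)$ for arrivals, and $(T_k,\mu_k,\lambda_k)$ for services.

Fix a stream, and let $\tau_0<\tau_1<\cdots$ be its event times after $0$. For $i\ge1$, put $v_i=\mu_q(T_q(\tau_i)-T_q(\tau_{i-1}))$, and let $\xi_i$ be the jump of the vector $(Z,N)$ caused by the event at $\tau_i$. The vectors
$$\zeta_i=\xi_i-v_iE\xi_i$$
are i.i.d., centred and square integrable. They are independent of $\mathcal F_0$ and across streams, and their law does not depend on $n$.

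Let $S_q$ be the linear interpolation of their partial sums. Define the number of completed steps, including fractions, by $\phi_q=0$ on $[0,\tau_0]$ and
$$\phi_q(t)=i+\mu_q\,(T_q(t)-T_q(\tau_i))/v_{i+1}\qquad\text{on }[\tau_i,\tau_{i+1}].$$
Then $X^\circ:=(X,(N_q-\mu_qT_q)_q)$ satisfies, for $t\ge0$,
$$X^\circ(t)=\sum_q\Big[S_q(\phi_q(t))-\mu_qT_q(t\wedge\tau_0^q)\,E\xi^q_1\Big]+O(1), \tag{4.4}$$
with a deterministic bound on the last term. From now on, write $M_a=M_a[(X^\circ,Z_{\mathcal H})]$. This is a stationary process.

**Lemma 4.1.** *The variables $aM_a(0)$, for $0<a\le1$ and $n$ large, are uniformly integrable.*

*Proof.* Fix a stream, a coordinate and a sign, and write $S$ and $\zeta_i$ for the resulting scalar quantities. Put
$$V(t)=\sup_{0\le s\le t}\big(S(\phi(t))-S(\phi(s))-a(t-s)\big),\qquad V_i=V(\tau_i).$$
The clock is 1-Lipschitz, so
$$V_i\le\max_{0\le j\le i}\sum_{j<l\le i}(\zeta_l-av_l/\mu_q).$$
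Kingman's bound [K] says that the maximum of a random walk with step mean $-\kappa<0$ and step variance $\sigma^2$ has mean at most $\sigma^2/(2\kappa)$. Hence $EV_i\le C/a$.

We must pass from event times to time averages, although the clock may stall. Let $h>0$, $f(v)=((v-h)^+)^2$ and $\zeta=\zeta_{i+1}$. We claim that
$$I:=a\int_{\tau_i}^{\tau_{i+1}}(V-h)^+dt\le f(V_i+\zeta)-f(V_{i+1})+2\zeta^21\{V_i>h\}. \tag{4.5}$$
Consider $U=V+\zeta(i+1-\phi)$, which moves from $V_i+\zeta$ to $V_{i+1}$. Almost everywhere on $\{V>0\}$ we have $\dot U=-a$. On $\{V=0\}$ we have $f'(U)\dot U\le0$, because $\dot U\le0$ if $\zeta\ge0$, and $U\le0$ if $\zeta<0$. Thus
$$2a\int_{\tau_i}^{\tau_{i+1}}(U-h)^+1\{V>0\}\,dt\le f(V_i+\zeta)-f(V_{i+1}).$$
If $\zeta\ge0$, then $U\ge V$ and (4.5) follows.

If $\zeta<0$, let $D$ be $a$ times the time that $V$ spends above $h$ in this interval. Now $V$ decreases at rate at least $a$ while positive. So $I\ge D^2/2$, and $D=0$ unless $V_i>h$. Since $V\le U+|\zeta|$,
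$$2I\le f(V_i+\zeta)-f(V_{i+1})+2|\zeta|D,\qquad 2|\zeta|D\le2\zeta^21\{V_i>h\}+I .$$
This proves (4.5).

The policy does not look ahead, so $\zeta_{i+1}$ is independent of $V_i$. Also,
$$f(v+\zeta)\le f(v)+f'(v)\zeta+\zeta^21\{v+|\zeta|>h\}.$$
Take $h=L/a$, sum (4.5) over $i<m$, and use $\mathbb P(V_i>h/2)\le C/L$:
$$\frac1m\,E\int_0^{\tau_m}(aV-L)^+dt\le 3E\big[\zeta^2;|\zeta|>L/2\big]+C/L . \tag{4.6}$$
The right side tends to $0$ as $L\to\infty$, uniformly in $a$ and $n$.

Restrict the supremum defining $M_a[X^\circ](t)$ to a window $[t-w,t]$. By (4.4), for large $t$ the result is at most a constant plus the sum of the processes $V$ over streams, coordinates and signs, with $a$ divided by the number of streams. For a fixed small $c$, almost surely $\tau_m\ge cm$ for all streams and all large $m$. Average over $[0,cm]$, and apply the ergodic theorem, Fatou's lemma and (4.6). Then let $w\to\infty$. We obtain $E(aM_a[X^\circ](0)-L)^+\to0$ as $L\to\infty$, uniformly in $a$ and $n$.

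It remains to treat $M_a[Z_{\mathcal H}]$. Under (F), use (4.3) and Lemma 2.2. Under (U), the square of $Z^*=\sup_{[0,1]}|Z_{\mathcal H}|$ is uniformly integrable, and
$$E\big(aM_a[Z_{\mathcal H}](0)-L\big)^+\le a\sum_{i\ge0}E(Z^*-L-ai)^+\le E(Z^*-L)^++E\big((Z^*-L)^+\big)^2 .\qquad∎$$

By (4.2) and Lemma 4.1, the variables $\delta_jZ_j$, $j\in\mathcal L$, are uniformly integrable. Under (F), so is $Z_{\mathcal H}$, by (4.3). It remains only to identify the weak limits.

**Lemma 4.2.** *Let $\kappa=\kappa_n\to0$, and fix $U>0$. Uniformly for $t\in[0,U]$,*
$$\kappa\big(\hat X(t/\kappa^2)-\hat X(0)\big)=B_n(t)+o_P(1),$$
*where $B_n$ is independent of $\mathcal F_0$ and converges in law to a Brownian motion with covariance $\Gamma$. If $a_n\le1$ and $a_n/\kappa_n\to\infty$, then*
$$\kappa\sup_{0\le t\le U/\kappa^2}M_{a_n}(t)\to0\quad\text{in probability.} \tag{4.7}$$

*Proof.* Bound the increments of $Z_{\mathcal L}$ by (2.1) for $R$. Then use $\Delta Y-\delta\Delta t=A^{-1}(\Delta Z-\Delta X)$, together with (4.1) and (2.2). For every $a\in(0,1]$ this gives
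$$|N_q(t)-\lambda_qt|\le C\big(M_a(t)+(a+|\delta_{\mathcal L}|)\,t\big).$$
By Lemma 4.1, $M_a(t)$ is tight for fixed $a$, uniformly in $t$ and $n$. Taking one small $a$ shows that the times $\tau_0^q$ are tight. Taking $a$ arbitrarily small shows that $\kappa^2\phi_q(t/\kappa^2)\to\lambda_qt$ in probability. By monotonicity this holds uniformly on $[0,U]$.

By (4.4), Donsker's theorem and a random time change,
$$\kappa X^\circ(t/\kappa^2)=\kappa\sum_qS_q(\lambda_qt/\kappa^2)+o_P(1).$$
The sum is independent of $\mathcal F_0$ and converges to a Brownian motion. The $X$-component of the limit has covariance $\Sigma$.

For any path $x$ and any $t\ge0$,
$$M_a[x](t)\le M_a[x](0)+\sup_{0\le s\le t}\big(|x(t)-x(s)|-a(t-s)\big).$$
Take $x=X^\circ$ and $a=a_n$, and multiply by $\kappa$. The first term is $O_P(\kappa/a_n)$ by Lemma 4.1. The second is uniformly $o_P(1)$, because the scaled paths have a continuous limit and the scaled slope $a_n/\kappa$ diverges. So (4.7) holds for $M_{a_n}[X^\circ]$.

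Finally, $\kappa\sup_{[0,U/\kappa^2]}|Z_{\mathcal H}|\to0$ in probability. Under (F), this follows from (4.3) and what was just proved. Under (U), it follows from the union bound $(U\kappa^{-2}+1)\,\mathbb P(Z^*>\eta/\kappa)\to0$ for each $\eta>0$. This gives the claim about $\hat X$. The argument of the previous paragraph now also applies to $x=Z_{\mathcal H}$, which completes (4.7). ∎

### 4.3 The multi-scale limit

That separation of time scales produces independence was shown for generalized Jackson networks, at the process level, in [CDG]. The bounds above let us use this mechanism in stationarity.

Fix $U$. Put $t_j=-U/\delta_j^2$ and
$$X_j^n(t)=\delta_j\big(\hat X(t_j+t/\delta_j^2)-\hat X(t_j)\big),\qquad 0\le t\le U .$$
By Lemma 4.2, $X_j^n$ converges to a Brownian motion and is asymptotically independent of $\mathcal F_{t_j}$. For $l>j$ we have $\delta_l^2t_j\to0$. So $X_l^n$ differs by $o_P(1)$ from the same path stopped at real time $t_j$, which is $\mathcal F_{t_j}$-measurable. Taking $j=1,2,\dots$ in turn, we see that $(X_1^n,\dots,X_J^n)$ converges to $J$ independent Brownian motions with covariance $\Gamma$.

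Multiply the equation for $Z_{\mathcal L}$ by $u_j$:
$$\Delta Z_j=u_j\cdot\Delta\hat X+s_j(\Delta Y_j-\delta_j\Delta t)-\sum_{l<j}(u_j)_l\,\Delta Z_l+\sum_{l>j}(u_j\cdot R^l)(\Delta Y_l-\delta_l\Delta t).$$
Uniformly on $[t_j,0]$, both sums are $o_P(1/\delta_j)$. For the first, use (4.2) and (4.7). For the second, use the monotonicity of $Y_l$ and
$$E[Y_l(0)-Y_l(t_j)]=\delta_lU/\delta_j^2=o(1/\delta_j).$$
The one-dimensional Skorokhod formula therefore gives
$$\delta_jZ_j(0)=\max\Big\{\delta_jZ_j(t_j)+u_j\cdot X_j^n(U)-s_jU,\ \sup_{0\le t\le U}\big[u_j\cdot(X_j^n(U)-X_j^n(t))-s_j(U-t)\big]\Big\}+o_P(1).$$

Let $n\to\infty$, and then $U\to\infty$. The law of $\delta_jZ_j(t_j)$ is tight and does not depend on $U$. So the first entry of the maximum is negative with probability tending to one. The second entries converge jointly to the all-time maxima of independent Brownian motions with drifts $-s_j$ and variances $u_j^\top\Gamma u_j$. These maxima are exponential with means $m_j$. This proves (a).

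### 4.4 The conventional limit

Consider the processes
$$r_n\big(Z_{\mathcal L},\ \hat X-\hat X(0),\ Y_{\mathcal L}\big)(t/r_n^2),\qquad t\ge0 .$$
Their initial values are tight. By Lemma 4.2 and (2.1), the processes are tight and have continuous limits. Every limit solves $\mathrm{SP}(R,b)$, and its second component is a Brownian motion with covariance $\Gamma$.

Apply Lemma 4.2 from time $t/r_n^2$. It shows that the increments of this Brownian motion after time $t$ are independent of the whole limiting triple up to time $t$. So the limit is an SRBM with data $(R,\Gamma,b)$.

Its one-time law does not depend on $t$, so that law is stationary. By the fluid hypothesis and [DW], the stationary law is unique. This proves (b), and uniform integrability gives convergence of the means in both cases. ∎
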